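\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title[Tiles without spectra in thirteen dimensions]{Fuglede's conjecture fails in both directions in thirteen dimensions over every odd prime field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
One half of Fuglede's conjecture in a finite abelian group asserts that every translational tile is spectral. In vector spaces over the field with $p$ elements this is true in dimension at most three, and counterexamples have been found by computer for $p=2$ and $p=3$. We construct a tile with no spectrum in dimension thirteen for every odd prime $p$. Together with the binary example of Fan and Kadir, this shows that a finite abelian group in which all tiles are spectral is generated by twelve elements. If $p\ge11$ and $p\equiv2\pmod3$, we lower the dimension to eight, with a tile of the largest possible density $p^{-2}$. We also obtain, in bounded dimension, spectral sets which do not tile although their cardinality is a power of $p$. The constructions are explicit and use no computer calculation. Their common ingredient is a product rule which every spectrum of a suitable tile must obey. In dimension thirteen it implies that a spectrum could exist only if $p$ were a square.
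\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}\label{sec:introduction}

In this paper, we show that tiling does not imply spectrality over any odd prime field, and that the failure occurs in a dimension which does not depend on the prime.

Fuglede \cite{Fuglede} conjectured that a set of finite positive measure in $\mathbb R^d$ carries an orthogonal basis of exponentials exactly when it tiles by translation. Tao \cite{Tao} found a spectral set which does not tile, and Kolountzakis and Matolcsi \cite{KM} found a tile which is not spectral. Counterexamples in lower dimensions followed; see \cite{FMM,Zhang}. Each of these examples starts in a finite abelian group, which raises the problem of deciding in which finite groups each implication holds.

Let $\Z_p$ be the field with $p$ elements and put $\zeta=e^{2\pi i/p}$. For subsets $E,T$ of $\Z_p^d$, the notation $E\oplus T=\Z_p^d$ means that addition is a bijection from $E\times T$ to $\Z_p^d$. In that case $E$ is a \emph{tile} and $T$ is a \emph{tiling complement} of $E$. A nonempty set $E$ is \emph{spectral}, with \emph{spectrum} $\Lambda$, if the characters $x\mapsto\zeta^{\lambda\cdot x}$, $\lambda\in\Lambda$, form an orthogonal basis of $L^2(E)$. The \emph{density} of $E$ is $|E|/p^d$.

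The two properties are equivalent in dimension two, by a theorem of Iosevich, Mayeli, and Pakianathan \cite{IMP}. The implication from spectrality to tiling is by now decided in almost every dimension. For odd $p$ it fails from dimension four on, by work of Aten et al.\ \cite{Aten}, Ferguson and Sothanaphan \cite{FS}, and Mattheus \cite{Mattheus}. For $p=2$ it fails from dimension ten on \cite{FS}, while Kadowaki \cite{Kadowaki} proved both implications in $\Z_2^7$, and Ferguson and Iosevich \cite{FI} proved both in $\Z_2^8$.

Much less is known about the implication from tiling to spectrality. Aten et al.\ \cite[Theorem 1.1]{Aten} proved it in dimension three, and for tiles with $p$ or $p^{d-1}$ elements in every dimension. Malikiosis \cite{Malikiosis} conjectured that it holds in all finite abelian $p$-groups. In a recent preprint, Fan and Kadir \cite{FK} disproved this conjecture. Their examples include tiles without spectra in $\Z_2^{13}$ and $\Z_3^9$, certified by exhaustive computer searches. To our knowledge, no tile without a spectrum in a group $\Z_p^d$ with $p\ge5$ has appeared in the literature.

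We prove the following theorem.

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime.
\begin{enumerate}
\item For every $d\ge13$, there is a tile of $\Z_p^d$ which is not spectral.
\item If $p\equiv2\pmod3$, there is such a tile of density $p^{-2}$ for every $d\ge8$ when $p\ge11$, and for every $d\ge9$ when $p=5$.
\end{enumerate}
\end{theorem}

The density in the second part is the largest possible, by the result of Aten et al.\ just quoted. It should be compared with the binary case, where every tile of density at least $1/8$ is spectral \cite{Kadowaki}. Because the dimension in the first part is independent of $p$, we obtain a statement about all finite abelian groups.

\begin{corollary}\label{cor:rank}
If every tile of a finite abelian group is spectral, then the group can be generated by twelve elements.
\end{corollary}

The spectral sets of \cite{Aten,FS,Mattheus} for odd $p$ have $2p$ elements, so they fail to tile for a reason of divisibility. Our construction shows that the implication from spectrality to tiling remains false when this reason is removed.

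\begin{theorem}\label{thm:dual}
For every odd prime $p$ and every $d\ge24$, there is a spectral subset of $\Z_p^d$ whose cardinality is a power of $p$ and which does not tile. If $p\equiv2\pmod3$, this holds for every $d\ge14$.
\end{theorem}

We describe the idea informally. All our tiles are assembled from tiling complements of one small set $T$, and we regard frequencies as $\Z_p$-valued functions on $T$. If $T$ is parametrized by polynomials, a natural candidate for a spectrum is the set of functions whose differential vanishes at a chosen point. The product rule, Lemma~\ref{lem:product}, shows that for suitable complements an arbitrary spectrum, linear or not, has to behave like this candidate. When $p\equiv2\pmod3$ this is already contradictory, since the permutation $(y-a)^3$ has derivative zero at the chosen point $a$.

For a general prime we use a different consequence: a function with values in $\{0,1\}$ must be a period of the spectrum. We write two residues modulo $p$ in a base close to $\sqrt p$. Up to three corrections with values in $\{0,1\}$, the four digits can be regrouped into two residues in any of the three possible ways. A spectrum does not see the corrections. It is therefore forced to contain a Cartesian product of four sets, each with exactly $\sqrt p$ elements.

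The device of placing several complements of one set in parallel layers is due to Kolountzakis and Matolcsi \cite{KM}; see also \cite{FMM}. We use it in the form given in \cite[Lemma 4.1]{FK}. Our fibered complements are in the spirit of Szab\'o's factorizations \cite{Szabo}, and the use of several tiles to impose functional equations recalls the work of Greenfeld and Tao \cite{GT}. The proof of Theorem~\ref{thm:main}(1) uses no outside result. The second part uses the R\'edei--Megyesi theorem on directions, and Corollary~\ref{cor:rank} uses the example of Fan and Kadir for the prime $2$. We do not claim that our dimensions are minimal, and we do not decide whether spectral sets tile in $\Z_p^3$ or in $\Z_2^9$.

Section~\ref{sec:layers} reduces the problem to one about sets with forbidden differences, and Section~\ref{sec:fibrations} constructs the tiling complements. Section~\ref{sec:product} proves the product rule. Sections~\ref{sec:eight} and~\ref{sec:thirteen} treat dimensions eight and thirteen, and can be read independently of each other. Section~\ref{sec:dual} proves Theorem~\ref{thm:dual}, and Section~\ref{sec:questions} lists some open problems.

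\section{Fourier transforms and layered tiles}\label{sec:layers}

From now on $p$ is an odd prime. Let $V$ be a vector space of dimension $n$ over $\Z_p$, and let $G=V^*$ be its dual. Tiles will lie in $G$ and frequencies in $V$. Angle brackets denote linear span. For $A\subseteq G$ put
\[
 W_A(\xi)=\sum_{x\in A}\zeta^{x(\xi)},\qquad \xi\in V.
\]
A set $\Lambda$ is a spectrum for $A$ exactly when $|\Lambda|=|A|$ and $W_A$ vanishes on $(\Lambda-\Lambda)\setminus\{0\}$. Also, $A\oplus T=G$ exactly when $|A||T|=|G|$ and $(A-A)\cap(T-T)=\{0\}$.

\begin{definition}
Fix a tile $T\subseteq G$ and a set $Z\subseteq V\setminus\{0\}$. A set $X\subseteq V$ is \emph{admissible for $Z$} if
\[
 |X|\ge|V|/|T|\qquad\text{and}\qquad(X-X)\cap Z=\varnothing.
\]
\end{definition}

By a \emph{positive combination} of finitely many functions we mean a linear combination in which every coefficient is a positive integer.

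\begin{lemma}[layers]\label{lem:layers}
Let $F_1,\ldots,F_l$ be tiling complements of $T$. Suppose that no positive combination of $W_{F_1},\ldots,W_{F_l}$ has a zero in $Z$, and that no set is admissible for $Z$. If $p^k\ge l$, then $G\times\Z_p^k$ contains a tile of density $1/|T|$ which is not spectral.
\end{lemma}

\begin{proof}
Choose a surjection $j:\Z_p^k\to\{1,\ldots,l\}$ and put
\[
 E=\bigcup_{s\in\Z_p^k}F_{j(s)}\times\{s\}.
\]
Then $T\times\{0\}$ is a tiling complement of $E$. A spectrum of $E$ would be a subset of $V\times\Z_p^k$ with $p^k|V|/|T|$ elements. It would therefore contain a set $X\times\{s_0\}$ with $|X|\ge|V|/|T|$. For every nonzero $\xi\in X-X$ we would have
\[
 0=W_E(\xi,0)=\sum_sW_{F_{j(s)}}(\xi),
\]
and hence $\xi\notin Z$. Thus $X$ would be admissible.
\end{proof}

\section{Coordinates and fibered tiling complements}\label{sec:fibrations}

Let $\Omega$ be a set with $p^t$ elements, and let $\phi_1,\ldots,\phi_n$ be functions from $\Omega$ to $\Z_p$. We take $V$ to be the space of \emph{formal} linear combinations of the $\phi_i$. Thus $\dim V=n$ even if the functions satisfy linear relations, and all equalities and intersections in $V$ are understood formally. Each $\xi\in V$ has a value $\xi(\omega)$ at each $\omega\in\Omega$. Let $\tau_\omega\in G$ be the functional $\xi\mapsto\xi(\omega)$, and put
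\[
 T=\{\tau_\omega:\omega\in\Omega\}.
\]
Concretely, $T$ is the set of points $(\phi_1(\omega),\ldots,\phi_n(\omega))$ in $\Z_p^n$.

We call a subspace of $V$ a \emph{coordinate space} if it has a basis $\xi_1,\ldots,\xi_t$ for which $\omega\mapsto(\xi_1(\omega),\ldots,\xi_t(\omega))$ is a bijection from $\Omega$ to $\Z_p^t$. Every basis then has this property. In our examples a coordinate space always exists, so $|T|=p^t$.

\begin{definition}
A \emph{fibration} is a pair of subspaces $U\subseteq R$ of $V$ such that $\tau_\omega$ and $\tau_{\omega'}$ agree on $R$ whenever they agree on $U$. A \emph{mate} of the fibration is a subspace $L$ such that $U\cap L=\{0\}$ and $U+L$ is a coordinate space. We put
\[
 Z(U,R,L)=(U\setminus\{0\})\cup\bigl((R+L)\setminus R\bigr).
\]
\end{definition}

In other words, the members of $R$ are functions of the members of $U$. A nonzero member of $L$ takes every value on each common level set of the members of $U$. Hence $R\cap L=\{0\}$.

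The first lemma says that forbidding these differences forces an admissible set to contain certain other differences.

\begin{lemma}\label{lem:moves}
Let $X$ be admissible for $Z(U,R,L)$. Then $X$ meets each coset of $U+L$ exactly once. For every $\lambda\in X$ and $r\in R$, there is exactly one $u\in U$ such that $\lambda+r+u\in X$.
\end{lemma}

\begin{proof}
All nonzero elements of $U+L$ belong to $Z(U,R,L)$. Thus $X$ meets each of the $p^{n-t}$ cosets at most once, and $|X|\ge p^{n-t}$ gives the first assertion. In particular, there is a unique pair $(u,\ell)\in U\times L$ with $\lambda+r+u+\ell\in X$. If $\ell\ne0$, the difference between this point and $\lambda$ lies in $(R+L)\setminus R$. Therefore $\ell=0$.
\end{proof}

We next attach tiling complements of $T$ to a fibration $(U,R)$. Let $\Theta$ be the space of linear functionals on $R$ which vanish on $U$. Choose a mate $L_\theta$ for each $\theta\in\Theta$, and define the \emph{fibered complement}
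\begin{equation}\label{eq:fibered}
 F=\bigcup_{\theta\in\Theta}\{x\in G:\ x|_R=\theta,\ x|_{L_\theta}=0\}.
\end{equation}
We call $L_0$ its \emph{principal mate}. A frequency is \emph{exceptional} for $F$ if it has the form $r+\ell$ with $r\in R\setminus U$ and $\ell\in L_\theta\setminus\{0\}$ for some $\theta\ne0$.

\begin{lemma}\label{lem:fibered}
The set $F$ is a tiling complement of $T$, and
\begin{equation}\label{eq:fibered-transform}
 W_F(\xi)=\frac{|F|}{|\Theta|}\sum_{\theta:\ \xi\in R+L_\theta}\zeta^{\theta(r_\theta)},
\end{equation}
where $r_\theta\in R$ is determined by $\xi-r_\theta\in L_\theta$. If $\xi$ is not exceptional, then $W_F(\xi)$ is real and nonnegative. If, in addition, $\xi$ belongs to $Z(U,R,L_0)$ or to one of the mates $L_\theta$, then $W_F(\xi)>0$.
\end{lemma}

\begin{proof}
The sets in \eqref{eq:fibered} are disjoint affine subspaces, each of codimension $\dim R+t-\dim U$. Their number is $p^{\dim R-\dim U}$, so $|F|=p^{n-t}$. Suppose that $x-x'=\tau_\omega-\tau_{\omega'}$ with $x,x'\in F$. This functional vanishes on $U$, and hence on $R$, by the definition of a fibration. Thus $x$ and $x'$ have the same restriction $\theta$ to $R$, and their difference also vanishes on $L_\theta$. Since $U+L_\theta$ is a coordinate space, $\omega=\omega'$. This proves $F\oplus T=G$.

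The character sum over the affine subspace indexed by $\theta$ is zero unless $\xi\in R+L_\theta$. In that case the character has the constant value $\zeta^{\theta(r_\theta)}$ there. This gives \eqref{eq:fibered-transform}.

If $\xi\in R$, every $\theta$ occurs in the sum, which equals $|\Theta|$ for $\xi\in U$ and zero otherwise. If $\xi\notin R$ and $\xi$ is not exceptional, every term has $\theta=0$ or $r_\theta\in U$, and so equals one. At least one term occurs when $\xi\in R+L_0$ or $\xi\in L_\theta$.
\end{proof}

\section{A product rule}\label{sec:product}

In this section we work with polynomials in $\Z_p[y,w]$ modulo additive constants. Let $Y$ be a set of polynomials of the form
\begin{equation}\label{eq:quadratic}
 \alpha w^2+h(y)w+f(y),\qquad\alpha\in\Z_p.
\end{equation}
The \emph{level} $Y_\alpha$ consists of the members with a given $\alpha$, and we call $h$ the \emph{middle coefficient}. A polynomial $g(y)$ is a \emph{shift} of $Y$ if, for every $P\in Y$ and $\delta\in\Z_p$, there is $\mu\in\Z_p$ such that
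\[
 P+\delta(w+g)^2+\mu(w+g)\in Y.
\]
This is what Lemma~\ref{lem:moves} supplies for the fibration $\langle u\rangle\subseteq\langle u,u^2\rangle$ with $u=w+g$. A \emph{period} of a set is a vector whose addition preserves the set. The periods form a linear subspace.

\begin{lemma}[product rule]\label{lem:product}
Suppose that for each $\alpha$ the middle coefficients of all members of $Y_\alpha$ take a common value at some point $a_\alpha\in\Z_p$. Suppose also that
\[
 g,\qquad g+g_1,\qquad g+g_1+g_2,\qquad g+g_2
\]
are shifts of $Y$. Then, for all $\beta\ne\alpha$, the polynomial
\[
 \bigl(g_1-g_1(a_\alpha)\bigr)\bigl(g_2-g_2(a_\beta)\bigr)
\]
is a period of $Y_\alpha$.
\end{lemma}

\begin{proof}
Call the two factors $A$ and $B$, and put $\delta=\beta-\alpha$. Starting from any $P_0\in Y_\alpha$, apply the four shifts in the order listed, with coefficients $\delta,-\delta,\delta,-\delta$. Since $2\delta\ne0$ and constants are ignored, we may complete the square at each step. We obtain members
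\[
 P_i=P_{i-1}+(-1)^{i-1}\delta(w+k_i)^2,\qquad1\le i\le4,
\]
of $Y$, where $k_i$ differs from the $i$th shift by a constant.

The polynomials $P_0,P_2,P_4$ lie in $Y_\alpha$, and $P_1,P_3$ lie in $Y_\beta$. The middle coefficients of $P_2-P_0$, $P_3-P_1$, and $P_4-P_2$ are
\[
 2\delta(k_1-k_2),\qquad2\delta(k_3-k_2),\qquad2\delta(k_3-k_4).
\]
They vanish at $a_\alpha$, $a_\beta$, and $a_\alpha$, respectively. This determines the constants in the differences:
\[
 k_2-k_1=A,\qquad k_3-k_2=B,\qquad k_3-k_4=A.
\]
Writing $K=w+k_1$, we find
\[
 P_4-P_0=\delta\bigl(K^2-(K+A)^2+(K+A+B)^2-(K+B)^2\bigr)=2\delta AB.
\]
Thus $Y_\alpha$ is closed under adding $2\delta AB$. By repetition it is closed under adding every multiple of $AB$.
\end{proof}

\section{Dimension eight for primes congruent to two modulo three}\label{sec:eight}

To apply the product rule we must produce the points $a_\alpha$. Here they come from an Erd\H os--Ko--Rado theorem for polynomials due to Adriaensen \cite{Adriaensen}. We include a short proof of the case we need. It uses the theorem of R\'edei and Megyesi \cite{Redei,LS}: if a function $\psi:\Z_p\to\Z_p$ is not affine, then the quotients $(\psi(j)-\psi(j'))/(j-j')$, $j\ne j'$, take at least $(p+3)/2$ values.

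\begin{lemma}[Adriaensen]\label{lem:star}
Let $H$ be a set of $p^2$ polynomials of degree at most two over $\Z_p$, any two of which agree at some point of $\Z_p$. Then all members of $H$ agree at one point.
\end{lemma}

\begin{proof}
No two members differ by a nonzero constant, so $H$ consists of the polynomials $jy^2+sy+\psi(j,s)$ for some function $\psi$ on $\Z_p^2$. Fix $s,c$. If $e$ is a difference quotient of $j\mapsto\psi(j,s+cj)$, then $y^2+cy+e$ has a root. There are only $(p+1)/2$ such values $e$, so this function of $j$ is affine. In particular,
\[
 \psi(0,s-c)+\psi(2,s+c)=2\psi(1,s)\qquad(s,c\in\Z_p).
\]
Compare this identity for $c$ and $c+1$. Since $s-c$ and $s+c$ vary independently, $\psi(0,\cdot)$ and $\psi(2,\cdot)$ are affine with the same slope. Each function $\psi(\cdot,s)$ is affine too, and hence $\psi$ is affine.

It follows that $H$ is a coset of the kernel of a linear functional $\ell$ with $\ell(1)=1$, and that every member of this kernel has a root. Put $a=\ell(y)$ and $e=\ell((y-a)^2)$. The kernel contains the $p$ polynomials
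\[
 (y-a)^2+c(y-a)-e,\qquad c\in\Z_p.
\]
If $e\ne0$, none vanishes at $a$, and each of the other $p-1$ points is a root of only one of them. This is impossible. Therefore $e=0$, and $\ell$ is evaluation at $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $p\ge5$ and $p\equiv2\pmod3$, so that cubing permutes $\Z_p$. Take $\Omega=\Z_p^2$, with coordinates $y,w$, and
\[
 V=\langle y,\ y^2,\ y^3,\ w,\ yw,\ y^2w,\ w^2+y^4\rangle.
\]
We regard $V$ as a space of polynomials modulo constants. Put $V_0=\langle y,y^2,y^3\rangle$ and $V_1=V_0+\langle w\rangle$. Let $\mathcal H$ consist of $1$ and the $p(p-1)/2$ monic irreducible quadratics in $y$. For $g$ in
\[
 \mathcal G=\{y^2,\ y^2+y,\ y^2+2y,\ -y^2,\ -y^2+y\},
\]
put $U_g=\langle w+g\rangle$ and $R_g=\langle w+g,(w+g)^2\rangle$. These are subspaces of $V$ because $g$ has leading coefficient $\pm1$. Each $\langle hw\rangle$, $h\in\mathcal H$, is a mate of the fibration $(\langle y\rangle,V_0)$. Each $\langle(y-a)^3\rangle$ is a mate of $(U_g,R_g)$. Define
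\[
 Z=\bigcup_{h\in\mathcal H}Z(\langle y\rangle,V_0,\langle hw\rangle)
 \ \cup\ \bigcup_{g\in\mathcal G}Z(U_g,R_g,\langle y^3\rangle)
 \ \cup\ \{(y-a)^3:a\in\Z_p\}.
\]

We first show that no set $X$ is admissible for $Z$. The members of such a set have the form \eqref{eq:quadratic}. By Lemma~\ref{lem:moves}, every $g\in\mathcal G$ is a shift of $X$, and $X$ meets every coset of $\langle y,w\rangle$. In each level $X_\alpha$, the middle coefficients therefore represent all $p^2$ classes of polynomials of degree at most two modulo constants. The difference of two of them has a root, since otherwise two members of $X$ would differ by $c\,hw+f$ with $c\ne0$, $h\in\mathcal H$, and $f\in V_0$. Thus there are exactly $p^2$ middle coefficients, and by Lemma~\ref{lem:star} they agree at a point $a_\alpha$.

Apply Lemma~\ref{lem:product} with $(g,g_1,g_2)=(y^2,y,y)$ and $(y^2,-2y^2,y)$. For every $\beta\ne\alpha$, the nonempty level $X_\alpha$ has the periods
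\begin{equation}\label{eq:two-periods}
 (y-a_\alpha)(y-a_\beta),\qquad(y^2-a_\alpha^2)(y-a_\beta).
\end{equation}
Suppose that $a_\beta\ne a_\gamma$, and choose $\alpha$ different from $\beta$ and $\gamma$. Subtracting two periods of the first kind shows that $y$ is a period of $X_\alpha$. This is impossible because $y\in Z$. Hence all the points $a_\alpha$ have one value $a$. Now \eqref{eq:two-periods} gives the period
\[
 (y^2-a^2)(y-a)-2a(y-a)^2=(y-a)^3,
\]
which also lies in $Z$. This is the required contradiction.

We next construct six fibered complements. The first belongs to $(\langle y\rangle,V_0)$ and has principal mate $\langle w\rangle$. To the $p^2-1$ nonzero functionals $\theta$ we assign the mates $\langle hw\rangle$ with $h\in\mathcal H\setminus\{1\}$, using each at least once and at most three times. The other five complements belong to the fibrations $(U_g,R_g)$. For these we identify $\Theta$ with $\Z_p$ and take $L_\theta=\langle(y-\theta)^3\rangle$.

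Let $\xi\in Z$. There are three cases. If $\xi\in V_1$, it is not exceptional for any of the six complements. By Lemma~\ref{lem:fibered}, all six transforms are nonnegative at $\xi$, and at least one is positive. If $\xi=c\,hw+f$ with $c\ne0$, $h$ irreducible, and $f\in V_0$, only the first complement contributes. Its sum in \eqref{eq:fibered-transform} consists of one, two, or three $p$th roots of unity, and is nonzero because $p\ge5$. Finally, suppose that $\xi\in R_g+\langle y^3\rangle$, $\xi\notin R_g$, and $\xi$ involves $w^2$. Its middle coefficient determines $g$, so only the complement belonging to $g$ contributes. Since $R_g\cap V_0=\{0\}$ and the mates are distinct lines in $V_0$, the sum has the single term $\theta=0$.

Thus no positive combination of the six transforms vanishes on any point of $Z$. Lemma~\ref{lem:layers} gives a tile of density $p^{-2}$ with no spectrum in dimension $7+k$ whenever $p^k\ge6$.
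\end{proof}

\section{The thirteen-dimensional case}\label{sec:thirteen}

We now let $p$ be any odd prime. We first show how to turn functions with two values into periods of every admissible set. This already handles the primes up to $13$. We then show that three such functions suffice for every larger prime.

\subsection{Functions with two values}\label{subsec:boolean}

Let $V_0$ be a space of formal linear combinations of functions on a set $\Omega_0$, as in Section~\ref{sec:fibrations}. We assume the following.
\begin{itemize}
\item The given basis of $V_0$ includes $b\ge2$ functions $\eps_1,\ldots,\eps_b$ with values in $\{0,1\}$.
\item There are coordinate spaces $L,L'\subseteq V_0$ with $L\cap L'=\{0\}$ and $\dim(V_0/L)\ge b$.
\item The function $1+\eps_1+\eps_2$ has no zero. This is automatic for $p\ge5$.
\end{itemize}
Put $\Omega=\Omega_0\times\Z_p$, and let $w$ be the new coordinate. Form $V$ by adjoining to $V_0$ the $b+2$ basis vectors
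\[
 w,\qquad\eps_1w,\ \ldots,\ \eps_bw,\qquad w^2,
\]
and put $V_1=V_0+\langle w\rangle$. Let $\mathcal H$ be the set of the $1+b(p-2)$ expressions $1+c\eps_i$ with $c\ne-1$. For $1\le i\le b$ and $s\in\{1,2,3\}$, put
\[
 U_{i,s}=\langle w+s\eps_i\rangle,\qquad
 R_{i,s}=\langle w+s\eps_i,\ w^2+2s\eps_iw+s^2\eps_i\rangle.
\]
As a function, the second generator of $R_{i,s}$ is the square of the first. Thus $(U_{i,s},R_{i,s})$ is a fibration, with mates $L$ and $L'$. Also, $(L,V_0)$ is a fibration with mates $\langle hw\rangle$, $h\in\mathcal H$. Define
\begin{equation}\label{eq:Z0}
 Z_0=\bigcup_{h\in\mathcal H}Z(L,V_0,\langle hw\rangle)
 \ \cup\ \bigcup_{i,s}Z(U_{i,s},R_{i,s},L).
\end{equation}

\begin{lemma}\label{lem:periods}
If $X$ is admissible for $Z_0$, then $\eps_1,\ldots,\eps_b$ are periods of $X$.
\end{lemma}

\begin{proof}
Fix $i$ and $\lambda\in X$. Let $\iota$ be the linear map from the polynomial space $\langle y,y^2,w,yw,w^2\rangle$ to $V$ which sends these five monomials to $\eps_i,\eps_i,w,\eps_iw,w^2$. Put
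\[
 Y=\{P:\lambda+\iota(P)\in X\}.
\]
Then $0\in Y$, and Lemma~\ref{lem:moves} shows that $y$, $2y$, and $3y$ are shifts of $Y$.

Two middle coefficients in the same level of $Y$ agree at $0$ or at $1$. Otherwise their difference would be a nonzero multiple of $1+cy$ with $c\ne-1$, and $X-X$ would meet the first union in \eqref{eq:Z0}. If two of them differ at $0$, they agree at $1$. Any third one differs at $0$ from at least one of the two, and so takes the same value at $1$. Consequently all middle coefficients in $Y_\alpha$ agree at a point $a_\alpha\in\{0,1\}$.

Since $p\ge3$, there are $\alpha\ne\beta$ with $a_\alpha=a_\beta=a$. By Lemma~\ref{lem:product}, with $g=g_1=g_2=y$, the polynomial $Q=(1-2a)(y-a)^2$ is a period of $Y_\alpha$. Notice that
\[
 \iota(Q)=(1-2a)^2\eps_i=\eps_i.
\]
Starting from $0\in Y$, use the shift $y$ to pass to $Y_\alpha$, add $Q$, and use the same shift to return to $Y_0$. We find that $Q+\nu(w+y)\in Y_0$ for some $\nu$. Its middle coefficient is the constant $\nu$, which must agree at $a_0$ with the middle coefficient of $0$. Hence $\nu=0$. Thus $Q\in Y$, which says that $\lambda+\eps_i\in X$.
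\end{proof}

\begin{lemma}\label{lem:boolean-layers}
There are $3b+1$ tiling complements of $T$ whose transforms are nonnegative on $V_1$, and such that no positive combination of these transforms has a zero in $Z_0$.
\end{lemma}

\begin{proof}
Take one fibered complement for $(L,V_0)$, with principal mate $\langle w\rangle$. Use each mate $\langle hw\rangle$, $h\in\mathcal H$, exactly once, and assign $\langle(1+\eps_1+\eps_2)w\rangle$ to all remaining functionals. There are enough functionals, since $|\Theta|\ge p^b\ge|\mathcal H|$. For each $(i,s)$, take the fibered complement for $(U_{i,s},R_{i,s})$ with principal mate $L$ and all other mates equal to $L'$.

Every exceptional frequency involves $w^2$ or some $\eps_iw$. Thus all the transforms are nonnegative on $V_1$. Moreover, $Z_0\cap V_1=Z(L,V_0,\langle w\rangle)$, and the first transform is positive there.

Let $\xi\in Z_0\setminus V_1$. If $\xi$ does not involve $w^2$, then $\xi=c\,hw+f$ with $c\ne0$, $h\in\mathcal H\setminus\{1\}$, and $f\in V_0$. Only the first complement contributes, and its sum in \eqref{eq:fibered-transform} has exactly one term.

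If $\xi$ involves $w^2$, then $\xi\in R_{i,s}+\ell$ for some $(i,s)$ and some nonzero $\ell\in L$. The coefficients of $w^2,\eps_1w,\ldots,\eps_bw$ in $\xi$ determine the vector $s\eps_i$. Hence only the complement belonging to this fibration contributes. Since $R_{i,s}\cap V_0=\{0\}$ and $\ell\notin L'$, we have $\xi\notin R_{i,s}+L'$. The sum therefore has the single term $\theta=0$.
\end{proof}

\begin{proposition}\label{prop:small}
For every odd prime $p$ and every $d\ge2\lceil\log_2p\rceil+5$, there is a tile of $\Z_p^d$ which is not spectral.
\end{proposition}

\begin{proof}
Let $\Omega_0=\{0,\ldots,p-1\}$ and $b=\lceil\log_2p\rceil$. Let $y$ be the identity function on $\Omega_0$, and let $\eps_1,\ldots,\eps_b$ be its binary digits. Take $V_0$ to have the formal basis $\eps_1,\ldots,\eps_b,y$, and put
\[
 L=\langle\eps_1+2\eps_2+\cdots+2^{b-1}\eps_b\rangle,\qquad L'=\langle y\rangle.
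\]
The three assumptions above hold. For $p=3$, the third holds because the two digits are never both one. By Lemma~\ref{lem:periods}, every element of $L$ would be a period of a set admissible for $Z_0$. Since $L\setminus\{0\}\subseteq Z_0$, no such set exists. Finally, $\dim V=2b+3$ and $3b+1\le p^2$. Apply Lemmas~\ref{lem:boolean-layers} and~\ref{lem:layers}.
\end{proof}

\subsection{Regrouping four digits}

Choose the integer $m\ge2$ with $m(m-1)<p<m(m+1)$. Write $p=qm+m_0$, where $0<m_0<m$ and $q\in\{m-1,m\}$. Put
\[
 C=\{(i,j)\in\Z^2:\ 0\le i<m,\ j\ge0,\ i+mj<p\}.
\]
The map $(i,j)\mapsto i+mj$ is a bijection from $C$ to $\Z_p$. The column of $C$ with first coordinate $i$ has $q+1$ points if $i<m_0$, and $q$ points otherwise. If $C$ were a square, we could exchange digits freely. The next lemma says that an exchange costs only a correction with two values.

\begin{lemma}\label{lem:digits}
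There are a sign $\kappa=\pm1$, a permutation $\rho$ of $C$, and a permutation $\sigma$ of $C\times C$ of the forms
\begin{align*}
 \rho(i,j)&=(j+\kappa\eps,\ i-\kappa\eps),\\
 \sigma\bigl((i,j),(i',j')\bigr)&=\bigl((i,\ q-1+\eps'-j'),\ (i',\ q-1+\eps'-j)\bigr),
\end{align*}
where $\eps:C\to\{0,1\}$ and $\eps':C\times C\to\{0,1\}$.
\end{lemma}

\begin{proof}
Let $\rho$ reverse the order of the points of $C$ on each line $i+j=k$. On the square $\{0,\ldots,m-1\}^2$, this reversal would be $(i,j)\mapsto(j,i)$. If $q=m$, the set $C$ is the square together with the points $(i,m)$, $i<m_0$. Each added point extends one segment by one step, at the end where $i$ is smallest. This gives the formula with $\kappa=-1$. If $q=m-1$, the set $C$ is the square without the points $(i,m-1)$, $i\ge m_0$. Each deleted point shortens one segment at that same end, which gives the formula with $\kappa=1$.

To define $\sigma$, fix $i,i'$. The pair $(j,j')$ ranges over a rectangle $0\le j<e$, $0\le j'<e'$, with $e,e'\in\{q,q+1\}$. Reverse the order of its points on each line $j-j'=k$. On such a line, $j$ runs from $\max(0,k)$ to $\min(e-1,e'-1+k)$. Since $|e-e'|\le1$, these two numbers have sum $k+e''-1$, where $e''$ is $e$ for $k>0$, is $e'$ for $k<0$, and is $\min(e,e')$ for $k=0$. The reversal is therefore
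\[
 (j,j')\longmapsto(e''-1-j',\ e''-1-j).
\]
Take $\eps'=e''-q$.
\end{proof}

The next lemma will show that an admissible set allows no such regrouping.

\begin{lemma}\label{lem:square}
There is no nonempty set $D\subseteq\Z_p^4$ with $|D|\le p^2$ which meets every translate of each of the six coordinate planes in either $0$ or $p$ points.
\end{lemma}

\begin{proof}
Suppose that $D$ is such a set, translated to contain zero. Divide the four coordinates into two pairs. The projection of $D$ onto each pair has $|D|/p$ points, and $D$ lies in the product of these projections. Since $(|D|/p)^2\le|D|$, it equals this product.

Let $n_i$ be the number of points of $D$ on the $i$th coordinate axis. Given $i\ne j$, choose a division which separates $i$ from $j$. The product structure shows that $D$ has $n_in_j$ points in the plane spanned by these two axes. Thus $n_in_j=p$ whenever $i\ne j$. It follows that
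\[
 n_1^2=\frac{(n_1n_2)(n_1n_3)}{n_2n_3}=p,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Proposition~\ref{prop:small} treats $p\le13$, so assume $p\ge17$. Take $\Omega_0=C\times C$, with coordinate functions $((v_1,v_2),(v_3,v_4))$, read modulo $p$. Consider the three permutations
\[
 \mathrm{id},\qquad\sigma,\qquad\sigma\circ(\mathrm{id}\times\rho)
\]
of $\Omega_0$. By Lemma~\ref{lem:digits}, there are functions $\eps_1,\eps_2,\eps_3:\Omega_0\to\{0,1\}$ for which their components are, up to additive constants, the rows of the following table:
\[
\begin{array}{c|c|c}
j&\text{First pair}&\text{Second pair}\\ \hline
1&(v_1,\ v_2)&(v_3,\ v_4)\\
2&(v_1,\ \eps_1-v_4)&(v_3,\ \eps_1-v_2)\\
3&(v_1,\ \eps_3+\kappa\eps_2-v_3)&(v_4+\kappa\eps_2,\ \eps_3-v_2).
\end{array}
\]
Let $V_0$ have the formal basis $v_1,v_2,v_3,v_4,\eps_1,\eps_2,\eps_3$. To a pair $(f,f')$ in the table attach the vector $f+mf'$. Denote the vectors attached to the two pairs in row $j$ by $y_j$ and $z_j$. Each row comes from a permutation of $C\times C$, so $\langle y_j,z_j\rangle$ is a coordinate space on $\Omega_0$. Both entries of the first pair are functions of $y_j$, and both entries of the second are functions of $z_j$.

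Put $L=\langle y_1,z_1\rangle$ and $L'=\langle y_3,z_3\rangle$. The coefficients of $\eps_2,\eps_3$ in $y_3,z_3$ form a matrix with determinant $\kappa m(m-1)$, which is nonzero modulo $p$. Since $L\subseteq\langle v_1,\ldots,v_4\rangle$, we have $L\cap L'=\{0\}$. Thus Section~\ref{subsec:boolean} applies with $b=3$. It gives a space $V$ of dimension twelve, the set $Z_0$, and ten tiling complements of $T$.

We add one fibration for each of the six pairs in the table. Let $P$ be the plane spanned by the pair, let $u\in P$ be its attached vector, and let $u'$ be the vector attached to the other pair in the same row. Then
\[
 U_P=\langle u,w\rangle,\qquad R_P=P+\langle w\rangle
\]
is a fibration, and both $\langle u'\rangle$ and $\langle u'+w^2\rangle$ are mates. Let $F_P$ be its fibered complement with principal mate $\langle u'\rangle$ and all other mates equal to $\langle u'+w^2\rangle$. Put
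\[
 Z_P=Z(U_P,R_P,\langle u'\rangle)\subseteq V_1,\qquad Z=Z_0\cup\bigcup_PZ_P.
\]

We check that no positive combination of the sixteen transforms has a zero in $Z$. The exceptional frequencies of $F_P$ involve $w^2$. Hence $W_{F_P}$ is nonnegative on $V_1$ and positive on $Z_P$. Together with Lemma~\ref{lem:boolean-layers}, this treats $Z\cap V_1$. Every other element of $Z$ lies in $Z_0$ and involves some $\eps_iw$; here we use that $1,2,3$ are nonzero modulo $p$. The transforms $W_{F_P}$ vanish at such an element, since they are supported in $V_1+\langle w^2\rangle$. Lemma~\ref{lem:boolean-layers} therefore treats these elements as well.

It remains to show that no set $X$ is admissible for $Z$. Suppose that $X$ is admissible, and translate it to contain zero. Fix $\lambda\in X$ and one of the six planes $P$. By Lemma~\ref{lem:moves}, $X$ meets each of the $p$ cosets of $U_P$ in $\lambda+R_P$ exactly once. These $p$ points all lie in $\lambda+P$, because $Z_0$ contains $cw+V_0$ for every $c\ne0$. Thus
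\begin{equation}\label{eq:plane-count}
 |X\cap(\lambda+P)|=p.
\end{equation}

By Lemma~\ref{lem:periods}, membership in $X$ does not depend on the coefficients of $\eps_1,\eps_2,\eps_3$. Deleting these coefficients maps the six planes $P$ isomorphically onto
\[
 \langle v_1,v_2\rangle,\quad\langle v_3,v_4\rangle,\quad
 \langle v_1,v_4\rangle,\quad\langle v_2,v_3\rangle,\quad
 \langle v_1,v_3\rangle,\quad\langle v_2,v_4\rangle.
\]
Hence \eqref{eq:plane-count} also holds for these six coordinate planes. Now put $D=X\cap\langle v_1,v_2,v_3,v_4\rangle$. It contains zero. It meets each coset of $L$ at most once, since $L\setminus\{0\}\subseteq Z_0$, and so $|D|\le p^2$. This contradicts Lemma~\ref{lem:square}.

We have verified the hypotheses of Lemma~\ref{lem:layers} with $l=16\le p$. It gives a tile with no spectrum in $\Z_p^{12+k}$ for every $k\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
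A finite abelian group which needs at least thirteen generators has a subgroup isomorphic to $\Z_p^{13}$ for some prime $p$. This subgroup contains a tile $E$ with no spectrum, by Theorem~\ref{thm:main} if $p$ is odd and by \cite[Theorem 1.2]{FK} if $p=2$. The cosets of the subgroup can be tiled separately, so $E$ tiles the whole group. A spectrum for $E$ in the whole group would restrict to a spectrum in the subgroup. Hence there is none.
\end{proof}

\section{Spectral sets of prime-power cardinality}\label{sec:dual}

In Sections~\ref{sec:eight} and~\ref{sec:thirteen} we constructed sets $Z\subseteq V$ for which no set is admissible. For every odd prime we have an example with $n=\dim V\le12$, and for $p\equiv2\pmod3$ we have one with $n=7$.

In each example, every element of $Z$ lies in a coordinate space. For $(y-a)^3$, take $\langle(y-a)^3,w\rangle$. An element of $Z(U,R,L)$ either lies in $U$ or has the form $r+\ell$ with $r\in R$ and $0\ne\ell\in L$. In the second case, extend $\ell$ to a basis of $L$ and replace $\ell$ by $r+\ell$. The result spans another mate, because $r$ is a function of the members of $U$.

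\begin{proof}[Proof of Theorem~\ref{thm:dual}]
For each $s\in V$ choose a coordinate space $K_s$, with $s\in K_s$ whenever $s\in Z$. Identify $V$ with the additive group of the field with $p^n$ elements, and write $*$ for the multiplication in this field. Put
\[
 S=\{(s*s+\xi,\ s):\ s\in V,\ \xi\in K_s\}\subseteq V\times V.
\]
Then $|S|=p^{n+t}$.

We claim that $T\times G$ is a spectrum for $S$. It has the right cardinality. Consider a nonzero difference $(\tau-\tau',x)$ of two of its elements. If $\tau\ne\tau'$, then $\tau-\tau'$ is a nonzero functional on each $K_s$, so the character sum vanishes separately for each $s$. If $\tau=\tau'$, the sum is $p^t\sum_s\zeta^{x(s)}=0$. This proves the claim.

Suppose that $S\oplus B=V\times V$, so that $|B|=p^{n-t}$. For $e\ne0$, the map
\[
 s\longmapsto(s+e)*(s+e)-s*s=2e*s+e*e
\]
is onto $V$. Thus $S-S$ contains $V\times\{e\}$. It follows that all points of $B$ have the same second coordinate, say $B=X\times\{s_0\}$. The set $S-S$ also contains $Z\times\{0\}$. Hence $X$ is admissible for $Z$, a contradiction.

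This gives the required set in dimension $2n$. In a larger space it remains spectral. It still does not tile, since a tiling by a subset of a subspace restricts to a tiling of that subspace.
\end{proof}

A nonzero member of a coordinate space takes all values equally often on $\Omega$, so $W_T$ vanishes on $Z$. Therefore the Fourier support of our tile $T$ contains no difference set $X-X$ with $|X|=|G|/|T|$. Difference sets of this size inside Fourier supports underlie Kadowaki's theorem on eight-point sets \cite{Kadowaki} and the quarter-density theorem of Ferguson and Iosevich \cite{FI}. Section~\ref{sec:eight} shows that, for odd $p\equiv2\pmod3$, they can be absent already for a tile with $p^2$ points.

\section{Further questions}\label{sec:questions}

Let $d_p$ be the least dimension in which $\Z_p^d$ contains a tile with no spectrum. By \cite{Aten}, \cite{FK}, and Theorem~\ref{thm:main},
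\[
 4\le d_p\le13
\]
for every prime $p$. In dimension four only one cardinality is left undecided by \cite{Aten}.

\begin{question}
For odd $p$, is every tile of $\Z_p^4$ with $p^2$ elements spectral?
\end{question}

Our smaller examples depend on cubing being a permutation. The construction for a general large prime needs five more dimensions, and its tiles have density $p^{-3}$. We do not know whether either difference reflects the truth.

\begin{question}
Is $d_p$ the same for all sufficiently large primes? Is there a dimension in which, for every odd prime $p$, some tile of density $p^{-2}$ has no spectrum?
\end{question}

\begin{thebibliography}{99}
\bibitem{Adriaensen} S. Adriaensen, \emph{Erd\H os--Ko--Rado theorems for ovoidal circle geometries and polynomials over finite fields}, Linear Algebra Appl. \textbf{643} (2022), 1--38.
\bibitem{Aten} C. Aten et al., \emph{Tiling sets and spectral sets over finite fields}, J. Funct. Anal. \textbf{273} (2017), 2547--2577.
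\bibitem{FK} S. Fan and M. Kadir, \emph{Translational tiles without spectra in finite abelian $p$-groups}, arXiv:2609.00087 (2026).
\bibitem{FMM} B. Farkas, M. Matolcsi, and P. M\'ora, \emph{On Fuglede's conjecture and the existence of universal spectra}, J. Fourier Anal. Appl. \textbf{12} (2006), 483--494.
\bibitem{FI} S. J. Ferguson and J. Iosevich, \emph{Fuglede's conjecture holds in eight dimensions over the field with two elements}, arXiv preprint, October 2026.
\bibitem{FS} S. J. Ferguson and N. Sothanaphan, \emph{Fuglede's conjecture fails in 4 dimensions over odd prime fields}, Discrete Math. \textbf{343} (2020), 111507.
\bibitem{Fuglede} B. Fuglede, \emph{Commuting self-adjoint partial differential operators and a group theoretic problem}, J. Funct. Anal. \textbf{16} (1974), 101--121.
\bibitem{GT} R. Greenfeld and T. Tao, \emph{A counterexample to the periodic tiling conjecture}, Ann. of Math. (2) \textbf{200} (2024), 301--363.
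\bibitem{IMP} A. Iosevich, A. Mayeli, and J. Pakianathan, \emph{The Fuglede conjecture holds in $\Z_p\times\Z_p$}, Anal. PDE \textbf{10} (2017), 757--764.
\bibitem{Kadowaki} A. Kadowaki, \emph{Fuglede's conjecture holds in $\mathbb F_2^7$}, arXiv:2610.24022 (2026).
\bibitem{KM} M. N. Kolountzakis and M. Matolcsi, \emph{Tiles with no spectra}, Forum Math. \textbf{18} (2006), 519--528.
\bibitem{LS} L. Lov\'asz and A. Schrijver, \emph{Remarks on a theorem of R\'edei}, Studia Sci. Math. Hungar. \textbf{16} (1981), 449--454.
\bibitem{Malikiosis} R. D. Malikiosis, \emph{A linear programming approach to Fuglede's conjecture in $\Z_p^3$}, Sampl. Theory Signal Process. Data Anal. \textbf{22} (2024).
\bibitem{Mattheus} S. Mattheus, \emph{A counterexample to Fuglede's conjecture in $(\Z/p\Z)^4$ for all odd primes}, arXiv:1904.11537 (2019).
\bibitem{Redei} L. R\'edei, \emph{L\"uckenhafte Polynome \"uber endlichen K\"orpern}, Birkh\"auser, Basel, 1970.
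\bibitem{Szabo} S. Szab\'o, \emph{A type of factorization of finite abelian groups}, Discrete Math. \textbf{54} (1985), 121--124.
\bibitem{Tao} T. Tao, \emph{Fuglede's conjecture is false in 5 and higher dimensions}, Math. Res. Lett. \textbf{11} (2004), 251--258.
\bibitem{Zhang} T. Zhang, \emph{Both directions of Fuglede's conjecture fail in dimension two}, arXiv:2607.15632 (2026).
\end{thebibliography}

\end{document}
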